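\documentclass[12pt]{amsart}
\usepackage[a4paper, margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Xb}{X_{\mathrm{b}}}
\newcommand{\Xs}{X_{\mathrm{s}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\divi}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Modularity over totally real quintic fields]{A short proof of the
modularity of elliptic curves over all but finitely many totally real
quintic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
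Ishitsuka, Ito and Yoshikawa proved that only finitely many pairs
$(F,j(E))$ arise from non-modular elliptic curves $E$ over totally real
fields $F$ of degree $5$. We give a short proof that does not use
Faltings's theorem. Of the four modular curves involved, two are removed
by a local obstruction at $7$. The other two are handled together by
evaluating rational functions at the fixed points of an Atkin--Lehner
involution.
\end{abstract}

\maketitle

\section{Introduction}

We call an elliptic curve $E$ over a totally real number field $F$
\textit{modular} when $L(E,s)$ is the $L$-function of a Hilbert newform
over $F$ of parallel weight $2$. The modularity conjecture reads as follows.

\begin{conj}\label{Conj}
All elliptic curves over totally real fields are modular.
\end{conj}

For $F=\Q$ this is the theorem of Wiles, Taylor--Wiles and
Breuil--Conrad--Diamond--Taylor \cite{BCDT}. Freitas--Le Hung--Siksek
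\cite{FLS} settled degree $2$, Derickx--Najman--Siksek \cite{DNS} settled
degree $3$, and Box \cite{Box} settled the quartic fields without
$\sqrt5$. For recent preprints, see Remark \ref{Rem:Recent}.

Our purpose is to simplify the proof of the following result in degree $5$.

\begin{thm}[Ishitsuka--Ito--Yoshikawa {\cite[Theorem 1.2]{IIY}}]
\label{Main}
There is a finite set $\Sigma$ of pairs $(F,\alpha)$, with $F\subset\R$
totally real of degree $5$ and $\alpha\in F$, that has the following
property. An elliptic curve $E$ over a totally real field $F\subset\R$ of
degree $5$ is modular whenever $(F,j(E))\notin\Sigma$.
\end{thm}

We start from the same point as \cite{IIY}. By modularity lifting theorems,
a non-modular elliptic curve over such a field gives a point on one of
\[
X_0(105),\quad X(\mathrm{s3},\mathrm{b5},\mathrm{b7}),\quad
X(\mathrm{b3},\mathrm{b5},\mathrm{e7}),\quad
X(\mathrm{s3},\mathrm{b5},\mathrm{e7}).
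\]
Two elementary arguments then finish the proof.

First, the last two level structures never occur over a quintic field.
They force every local degree above $7$ to be either a multiple of $3$ or
an even number $\geq4$, and $5$ is not a sum of such numbers.

Second, on each of the first two curves the involution $w_{35}$ fixes
sixteen CM points, so that we can use the following criterion.

\begin{thm}[see Theorem \ref{Thm:Criterion}]\label{Intro:Criterion}
Let $w$ be an involution of a curve $C$ over a number field $K$, and let
$d$ be odd. Suppose that $w$ has more than $2d$ geometric fixed points and
that the abelian variety $(1-w)\Jac(C)$ has rank $0$ over $K$. Then $C$
has only finitely many points of degree $d$.
\end{thm}

The proof in \cite{IIY} relies on Faltings's theorem on subvarieties of
abelian varieties, the Abramovich--Harris theory of abelian varieties in
$W_d(C)$, Abramovich's spectral bound for the gonality, Chen's isogeny, the
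newforms of level dividing $735$, and the determination of the rational
points of $X(\mathrm{b5},\mathrm{ns7})$. We need none of these, and we
compute no genus. Beyond standard facts on elliptic and modular curves, we
quote three things, all of which are also used in \cite{IIY}:
\begin{itemize}
\item the consequences of modularity lifting stated in
Theorem \ref{Thm:Lifting};
\item the fact that the rational points of $X_0(35)$ are cusps;
\item the theorem of Kolyvagin--Logachev, with the tabulated analytic
ranks of the newforms of level dividing $315$.
\end{itemize}

The paper is arranged as follows. Section \ref{Sec:Strategy} reduces
Theorem \ref{Main} to a local statement and a global one.
Section \ref{Sec:Criterion} proves the criterion. The local statement is
proved in Section \ref{Sec:Local} and the global one in
Section \ref{Sec:Modular}. The rank condition is checked in
Appendix \ref{App}.

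\begin{rem}
Both arguments have antecedents. The study of inertia acting on $E[p]$
goes back to Serre \cite{Serre}. It was applied to modularity, at
unramified primes above $7$, in \cite[Theorem 7]{FLS},
\cite[Proposition 6.1]{LeHungThesis} and \cite{Yoshikawa}. What we add is
that a $5$-isogeny makes the analysis possible for any ramification, and
that the outcome is incompatible with degree $5$.

Applying $1-w$ in order to land in a finite Mordell--Weil group is a
familiar device; see in particular \cite[Sections 6--7]{DNS}. When all of
$\Jac(C)$ has rank $0$, Theorem \ref{Intro:Criterion} is a known
consequence of the Castelnuovo--Severi inequality; compare \cite{KS}. This
is how $X_0(105)$ is treated in \cite{IIY}, from which we take the choice
of $w_{35}$. What we add is a pigeonhole argument on the values at the
fixed points, which lets $\Jac(C/w)$ have any rank.
\end{rem}

\begin{rem}\label{Rem:Recent}
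A recent preprint of OpenAI \cite{OpenAI} obtains modularity over
imaginary quadratic fields by a new prime switch. It constructs a family
of cyclic covers of twists of $E$, determines its degenerations and
monodromy, specializes by Hilbert irreducibility, and lifts automorphy
three times. A preprint of Le Hung \cite{LeHung} announces modularity over
totally real fields, which would give Theorem \ref{Main} with
$\Sigma=\emptyset$. We know the latter only through
\cite[Remark 1.1]{MPV}, so we cannot compare the proofs in detail. We use
neither preprint, and we need no auxiliary family and no lifting step
beyond Theorem \ref{Thm:Lifting}. Our argument does not show that $\Sigma$
can be taken empty.
\end{rem}

\section{Strategy of the proof}\label{Sec:Strategy}

We regard $\overline{\Q}$ as a subfield of $\C$. For an elliptic curve $E$
over a field $K$ of characteristic $0$, let
$\overline{\rho}_{E,p}\colon G_K\to\GL_2(\F_p)$ be the representation of
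the absolute Galois group on $E[p]$. In $\GL_2(\F_p)$, let $B(p)$ be the
stabilizer of a line, and let $C_{\mathrm{s}}^+(p)$ be the stabilizer of an
unordered pair of distinct lines. Put
\begin{equation}\label{Eq:e7}
G(\mathrm{e7})=\langle a,b\rangle\subset\GL_2(\F_7),\qquad
a=\begin{pmatrix}0&5\\3&0\end{pmatrix},\quad
b=\begin{pmatrix}5&0\\3&2\end{pmatrix}.
\end{equation}

The next theorem combines work of Freitas--Le Hung--Siksek \cite{FLS},
Thorne \cite{Thorne} and Kalyanswamy \cite{Kalyanswamy}. It is stated in
this form in \cite[Theorem 1.3]{Box}.

\begin{thm}\label{Thm:Lifting}
Let $F$ be a totally real field with $\sqrt5\notin F$ and
$F\cap\Q(\zeta_7)=\Q$, and let $E$ be a non-modular elliptic curve over
$F$. Then, up to conjugation,
\begin{enumerate}
\item the image of $\overline{\rho}_{E,3}$ lies in $B(3)$ or in
$C_{\mathrm{s}}^+(3)$;
\item the image of $\overline{\rho}_{E,5}$ lies in $B(5)$;
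\item the image of $\overline{\rho}_{E,7}$ lies in $B(7)$ or in
$G(\mathrm{e7})$.
\end{enumerate}
\end{thm}

We work with the two modular curves
\[
\Xb=X_0(105),\qquad \Xs=X(\mathrm{s3},\mathrm{b5},\mathrm{b7}).
\]
They are smooth, projective and geometrically integral over $\Q$. Their
non-cuspidal geometric points are the isomorphism classes of triples
$(E,\lambda,H)$, where $E$ is an elliptic curve and $H\subset E$ is a
cyclic subgroup of order $35$. For $\Xb$, the datum $\lambda$ is a line in
$E[3]$. For $\Xs$, it is an unordered pair of distinct lines in $E[3]$.

We shall prove the following two statements.

\begin{thm}\label{Thm:e7}
Let $E$ be an elliptic curve over a number field $F$ of degree $5$, with
an $F$-rational subgroup of order $5$. Then the image of
$\overline{\rho}_{E,7}$ is not conjugate to a subgroup of $G(\mathrm{e7})$.
\end{thm}

\begin{thm}\label{Thm:b7}
Each of $\Xb$ and $\Xs$ has only finitely many points of degree $5$
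over $\Q$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{Main}, given Theorems \ref{Thm:e7}
and \ref{Thm:b7}]
Let $\Sigma$ consist of the pairs $(\Q(x),j(x))$, where $x$ runs over the
non-cuspidal points of $\Xb(\overline{\Q})$ and $\Xs(\overline{\Q})$ such
that $\Q(x)$ is totally real of degree $5$. This set is finite by
Theorem \ref{Thm:b7}.

Let $E$ be a non-modular elliptic curve over a totally real field
$F\subset\R$ of degree $5$. Since $5$ is prime to $2$ and to $6$,
Theorem \ref{Thm:Lifting} applies. By its part (2) and
Theorem \ref{Thm:e7}, the case $G(\mathrm{e7})$ of part (3) does not
occur. Hence $E$ gives a non-cuspidal point $x$ of $\Xb(F)$ or $\Xs(F)$
with $j(x)=j(E)$.

Forgetting $\lambda$ sends $x$ to a non-cuspidal point of $X_0(35)$. The
set $X_0(35)(\Q)$ consists of cusps (\cite{Kubert}; see also
\cite[Section 5]{DNS}), so $\Q(x)\neq\Q$. Therefore $\Q(x)=F$ and
$(F,j(E))\in\Sigma$.
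\end{proof}

\section{A finiteness criterion for points of odd degree}
\label{Sec:Criterion}

\subsection{Statement}

Let $C$ be a smooth, projective, geometrically integral curve over a
number field $K$. The \textit{degree} of $x\in C(\overline{K})$ is
$[K(x):K]$. Let $w$ be an automorphism of $C$ of order $2$, defined over
$K$. The image $A=(1-w)\Jac(C)$ is an abelian variety over $K$.

\begin{thm}\label{Thm:Criterion}
Let $d$ be an odd positive integer. Suppose that
\begin{itemize}
\item $w$ has at least $2d+1$ fixed points in $C(\overline{K})$, and
\item $A(K)$ is finite.
\end{itemize}
Then the points of degree $d$ that are not fixed by $w$ form at most
$4^d\,|A(K)|$ Galois orbits. In particular, $C$ has only finitely many
points of degree $d$.
\end{thm}

\subsection{Proof of Theorem \ref{Thm:Criterion}}

Let $\Omega$ be the set of these orbits, each viewed as a reduced
$K$-rational divisor of degree $d$. The elements of $\Omega$ are pairwise
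disjoint, contain no fixed point of $w$, and are permuted by $w$. An
involution of a set of odd cardinality has a fixed point, so $wD\neq D$
for all $D\in\Omega$.

Suppose that $\Omega$ has more than $4^d\,|A(K)|$ elements. For
$D,D'\in\Omega$ we have
\[
[D-wD]-[D'-wD']=(1-w)[D-D']\in A(K).
\]
Hence the class $[D-wD]$ is constant on some subset $\Omega'\subset\Omega$
with more than $4^d$ elements.

Choose $D_0\in\Omega'$ and distinct fixed points $P_0,\dots,P_{2d}$ of
$w$. For $D\in\Omega'$, let $h_D\in\overline{K}(C)^\times$ be the function
with
\[
\divi(h_D)=(D-wD)-(D_0-wD_0),\qquad h_D(P_0)=1.
\]
The product $h_D\cdot(h_D\circ w)$ has trivial divisor and takes the value
$1$ at $P_0$, so it is the constant $1$. Evaluating it at $P_i$ gives
$h_D(P_i)=\pm1$.

The vector $(h_D(P_1),\dots,h_D(P_{2d}))$ thus takes at most $4^d$ values.
So it is the same for two distinct elements $D,D'$ of $\Omega'$. The
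function $h=h_D/h_{D'}$ then equals $1$ at all of $P_0,\dots,P_{2d}$, and
\[
\divi(h)=(D+wD')-(wD+D').
\]
Since $D$ is disjoint from $wD$ and from $D'$, this divisor is not zero.
Thus $h$ is non-constant of degree at most $2d$, and it cannot take the
value $1$ at $2d+1$ points. This contradiction proves the bound. The last
assertion follows because $w$ has only finitely many fixed points. \qed

\section{A local obstruction at $7$ and its application}\label{Sec:Local}

\begin{prop}\label{Prop:Local}
Let $K$ be a finite extension of $\Q_7$ with ramification index $e$ and
residue degree $f$. Let $E$ be an elliptic curve over $K$ such that
\begin{itemize}
\item $E$ has a $K$-rational subgroup of order $5$, and
\item $\overline{\rho}_{E,7}(\sigma)^4$ is scalar for every
$\sigma\in G_K$.
\end{itemize}
Then either $3$ divides $e$, or $e\geq2$ and $f$ is even.
\end{prop}

\begin{proof}
Let $L$ be obtained from $K$ by adjoining a fourth root of a uniformizer.
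Over $\Q_7$, it has ramification index $4e$ and residue degree $f$. Let
$I_L\subset I_K$ be the inertia groups. The tame quotient of $I_K$ is
procyclic, and the image of $I_L$ in it is the subgroup of fourth powers.
This has two consequences.

First, \textit{$I_L$ acts on $E[7]$ by scalars.} Indeed, every element of
the image of $\overline{\rho}_{E,7}$ has order dividing $24$. So $I_K$
acts through its tame quotient, and $I_L$ acts by fourth powers.

Second, \textit{$E$ is semistable over $L$.} Indeed, $I_K$ acts on the
subgroup of order $5$ by a character of order dividing $4$, which must be
trivial on $I_L$. So $E$ has a point of order $5$ over a finite unramified
extension $L'$ of $L$. If the reduction were additive over $L$, it would
be additive over $L'$, and $E(L')$ would have a pro-$7$ subgroup of index
at most $4$ \cite[VII.2, VII.5.4, VII.6.1]{Silverman}. Such a group has no
element of order $5$.

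We now distinguish two cases according to the reduction over $L$.

\smallskip
\textit{Multiplicative or good ordinary reduction.}
Here $E[7]$ has a quotient of order $7$ on which $I_L$ acts trivially
\cite[Sections 1.11--1.12]{Serre}. Since $I_L$ acts by scalars, it acts
trivially on $E[7]$, and hence on $\mu_7$ by the Weil pairing. The
ramification index of $\Q_7(\mu_7)$ is $6$. So $6$ divides $4e$, and $3$
divides $e$.

\smallskip
\textit{Good supersingular reduction.}
Let $M=L(E[7])$, with ring of integers $\mathcal{O}$ and normalized
valuation $v$. There are only six invertible scalars, so $M/L$ has
ramification index at most $6$, and $v(7)\leq24e$. On the other hand, all
of $E[7]$ lies in the formal group. So the series
\[
[7](T)/T=7+\cdots\in\mathcal{O}[[T]]
\]
has $48$ distinct zeros $t_i$ in the maximal ideal of $\mathcal{O}$. It is
therefore divisible by $\prod_i(T-t_i)$ in $\mathcal{O}[[T]]$, and
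comparing constant terms gives $v(7)\geq48$. Hence $e\geq2$.

Write the reduced curve as $y^2=x^3+a_4x+a_6$ over $\F_q$, where $q=7^f$.
It is supersingular, so the coefficient $3a_6$ of $x^6$ in
$(x^3+a_4x+a_6)^3$ vanishes \cite[V.4.1]{Silverman}. Thus $a_6=0$. Suppose
that $f$ is odd. Then $-1$ is not a square in $\F_q$, and pairing $x$ with
$-x$ shows that the curve has $q+1$ points. So Frobenius acts on $E[5]$
with characteristic polynomial $T^2+q$. As $q\equiv\pm2\pmod5$, this
polynomial has no root in $\F_5$. That contradicts the existence of a
stable line in $E[5]$. Hence $f$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:e7}]
For the matrices in \eqref{Eq:e7}, the elements $a^2$, $b^2$ and $(ab)^4$
are the scalars $1$, $4$ and $5$. So the image of $G(\mathrm{e7})$ in
$\PGL_2(\F_7)$ is a quotient of the dihedral group of order $8$, and the
fourth power of every element of $G(\mathrm{e7})$ is scalar.

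Suppose that the image of $\overline{\rho}_{E,7}$ is conjugate to a
subgroup of $G(\mathrm{e7})$. Then Proposition \ref{Prop:Local} applies
over $F_{\mathfrak p}$ for every prime $\mathfrak p$ above $7$. Each
degree $[F_{\mathfrak p}:\Q_7]$ is at most $5$, so it is $3$ or $4$. These
degrees add up to $5$, which is impossible.
\end{proof}

\section{Applications to modular curves}\label{Sec:Modular}

\subsection{The involution and its fixed points}

Let $X$ be $\Xb$ or $\Xs$. The Atkin--Lehner involution $w=w_{35}$ of $X$
is defined over $\Q$ and is given by
\[
w(E,\lambda,H)=\bigl(E/H,\ \phi(\lambda),\ \phi(E[35])\bigr),
\]
where $\phi\colon E\to E/H$ is the quotient map. It is not the identity,
since $E/H\not\cong E$ when $E$ has no complex multiplication.

\begin{lem}\label{Lem:Fixed}
The involution $w$ has at least $16$ fixed points in $X(\overline{\Q})$.
\end{lem}

\begin{proof}
The quadratic orders of discriminants $-35$ and $-140$ have class numbers
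$2$ and $6$. The reduced primitive forms are
\[
(1,1,9),\ (3,1,3)\qquad\text{and}\qquad
(1,0,35),\ (5,0,7),\ (3,\pm2,12),\ (4,\pm2,9).
\]
So there are eight pairwise non-isomorphic elliptic curves $E$ over
$\overline{\Q}$ having an endomorphism $\theta$ with $\theta^2=-35$. For
each of them put $H=\ker\theta$. This group has order $35$, so it is
cyclic, and $\theta(E[35])=H$. Using $\theta$ to identify $E/H$ with $E$,
we get
\[
w(E,\lambda,H)=(E,\theta(\lambda),H).
\]

On $E[3]$, the characteristic polynomial of $\theta$ is
$T^2+35=(T-1)(T+1)$. Hence $\theta$ fixes two of the four lines in $E[3]$
and exchanges the other two. In particular it fixes two lines and two
unordered pairs of distinct lines. For either choice of $X$ there are thus
two values of $\lambda$ with $\theta(\lambda)=\lambda$. They give distinct
points of $X$ because $\operatorname{Aut}(E)=\{\pm1\}$. In total we obtain
$8\cdot2=16$ fixed points.
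\end{proof}

\subsection{Proof of Theorem \ref{Thm:b7}}

The remaining ingredient is proved in Appendix \ref{App}.

\begin{lem}\label{Lem:Rank}
For $X=\Xb$ and for $X=\Xs$, the abelian variety $(1-w)\Jac(X)$ has only
finitely many $\Q$-rational points.
\end{lem}

Since $16\geq2\cdot5+1$, Lemmas \ref{Lem:Fixed} and \ref{Lem:Rank} verify
the hypotheses of Theorem \ref{Thm:Criterion} for $C=X$, $K=\Q$ and $d=5$.
This proves Theorem \ref{Thm:b7}, and with it Theorem \ref{Main}. \qed

\begin{rem}
Since $16\geq2\cdot7+1$, the criterion also applies with $d=7$. The only
way to write $7$ as a sum of local degrees allowed by
Proposition \ref{Prop:Local} is $3+4$, with $(e,f)=(3,1)$ and $(2,2)$. So
the same proof gives the analogue of Theorem \ref{Main} for the totally
real fields of degree $7$ in which $7$ does not factor as
$\mathfrak p^3\mathfrak q^2$.
\end{rem}

\appendix

\section{Calculation of the ranks}\label{App}

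\subsection{Newforms of level dividing $315$}

All newforms below have weight $2$ and trivial character. Let $A_g$ be the
abelian variety over $\Q$ attached to a newform $g$. The Jacobian $J_0(N)$
is a sum of abelian subvarieties $J_g$, one for each Galois orbit of
newforms of level dividing $N$, and $J_g$ is isogenous to a power of
$A_g$. If $g$ has level exactly $N$, then $w_N$ acts on $J_g$ as minus the
sign of the functional equation of $L(g,s)$.

We use the theorem of Kolyvagin--Logachev \cite{KL} (see also
\cite[Corollary 14.3]{Kato}): if $L(g,1)\neq0$, then $A_g(\Q)$ is finite.

The Galois orbits of newforms of level dividing $315$ are listed in
\cite{LMFDB}. In the table, a letter $x$ under the level $M$ stands for
the orbit with label $M.2.\mathrm{a}.x$.

\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
level & $15$ & $21$ & $35$ & $45$ & $63$ & $105$ & $315$\\
\hline
analytic rank $0$ & a & a & a, b & a & a, b & a, b & b, d, e, f\\
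\hline
analytic rank $1$ & & & & & & & a, c\\
\hline
\end{tabular}
\end{center}

\noindent
We need only one feature of this table:
\begin{equation}\label{Eq:Data}
\text{if $L(g,1)=0$, then $g$ has level $315$ and sign $-1$.}
\end{equation}

\subsection{Proof of Lemma \ref{Lem:Rank}}

By \eqref{Eq:Data}, every newform $g$ of level dividing $105$ has
$L(g,1)\neq0$. So $J_0(105)(\Q)$ is finite, which settles the case of
$\Xb$.

For $\Xs$ we use the standard double cover $\pi\colon X_0(315)\to\Xs$ over
$\Q$; compare \cite[p.\ 555]{CDT}. A non-cuspidal point of $X_0(315)$ is a
cyclic isogeny $E_1\to E_2$ of degree $9$, together with a cyclic subgroup
of $E_1$ of order $35$. Factor the isogeny as $E_1\to E\to E_2$, with both
steps of degree $3$. Then $\pi$ sends the point to $(E,\lambda,H)$, where
$H$ is the image of the subgroup and $\lambda$ consists of the kernels of
$E\to E_2$ and of the dual isogeny $E\to E_1$.

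The involution $w_9$ replaces $E_1\to E_2$ by its dual, which only
exchanges the two lines. The involution $w_{35}$ is given by isogenies of
degree prime to $3$, so it commutes with the construction. Hence
$\pi\circ w_{315}=w\circ\pi$. Since $\pi_*\colon J_0(315)\to\Jac(\Xs)$ is
surjective,
\[
(1-w)\Jac(\Xs)=\pi_*(1-w_{315})J_0(315).
\]
By \eqref{Eq:Data}, the endomorphism $1-w_{315}$ kills every $J_g$ with
$L(g,1)=0$. So $(1-w)\Jac(\Xs)$ is a quotient of the product of the $J_g$
with $L(g,1)\neq0$. This product has rank $0$ over $\Q$, and so does each
of its quotients, by Poincar\'e reducibility. \qed

\begin{thebibliography}{99}

\bibitem{Box}
Box, J., \textit{Elliptic curves over totally real quartic fields not
containing $\sqrt5$ are modular}, Trans.\ Amer.\ Math.\ Soc.\ 375 (2022),
3129--3172. Numbering as in arXiv:2103.13975.

\bibitem{BCDT}
Breuil, C., Conrad, B., Diamond, F., Taylor, R., \textit{On the modularity
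of elliptic curves over $\Q$: wild $3$-adic exercises},
J.\ Amer.\ Math.\ Soc.\ 14 (2001), 843--939.

\bibitem{CDT}
Conrad, B., Diamond, F., Taylor, R., \textit{Modularity of certain
potentially Barsotti--Tate Galois representations},
J.\ Amer.\ Math.\ Soc.\ 12 (1999), 521--567.

\bibitem{DNS}
Derickx, M., Najman, F., Siksek, S., \textit{Elliptic curves over totally
real cubic fields are modular}, Algebra Number Theory 14 (2020),
1791--1800. Numbering as in arXiv:1901.03436.

\bibitem{FLS}
Freitas, N., Le Hung, B.\ V., Siksek, S., \textit{Elliptic curves over real
quadratic fields are modular}, Invent.\ Math.\ 201 (2015), 159--206.

\bibitem{IIY}
Ishitsuka, Y., Ito, T., Yoshikawa, S., \textit{The modularity of elliptic
curves over all but finitely many totally real fields of degree $5$},
arXiv:2110.04078.

\bibitem{Kalyanswamy}
Kalyanswamy, S., \textit{Remarks on automorphy of residually dihedral
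representations}, Math.\ Res.\ Lett.\ 25 (2018), 1285--1304.

\bibitem{Kato}
Kato, K., \textit{$p$-adic Hodge theory and values of zeta functions of
modular forms}, Ast\'erisque 295 (2004), 117--290.

\bibitem{KS}
Khawaja, M., Siksek, S., \textit{Primitive algebraic points on curves},
arXiv:2306.17772.

\bibitem{KL}
Kolyvagin, V.\ A., Logachev, D.\ Yu., \textit{Finiteness of the
Shafarevich--Tate group and the group of rational points for some modular
abelian varieties}, Leningrad Math.\ J.\ 1 (1990), 1229--1253.

\bibitem{Kubert}
Kubert, D.\ S., \textit{Universal bounds on the torsion of elliptic
curves}, Proc.\ London Math.\ Soc.\ (3) 33 (1976), 193--237.

\bibitem{LeHungThesis}
Le Hung, B.\ V., \textit{Modularity of some elliptic curves over totally
real fields}, arXiv:1309.4134.

\bibitem{LeHung}
Le Hung, B.\ V., \textit{Modularity of elliptic curves over totally real
field and CM fields not containing $\zeta_5$}, Hexagon preprint, 2026, as
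cited in \cite{MPV}.

\bibitem{LMFDB}
The LMFDB Collaboration, \textit{The $L$-functions and modular forms
database}, classical modular forms,
\url{https://www.lmfdb.org/ModularForm/GL2/Q/holomorphic/}.

\bibitem{MPV}
Mocanu, D., Pacetti, A., Villagra Torcomian, L., \textit{On modularity of
totally real rank $2$ hypergeometric motives and Darmon's program},
arXiv:2612.18507.

\bibitem{OpenAI}
OpenAI, \textit{Modularity of elliptic curves over imaginary quadratic
fields}, preprint, October 2026, \url{https://github.com/openai/math}.

\bibitem{Serre}
Serre, J.-P., \textit{Propri\'et\'es galoisiennes des points d'ordre fini
des courbes elliptiques}, Invent.\ Math.\ 15 (1972), 259--331.

\bibitem{Silverman}
Silverman, J.\ H., \textit{The arithmetic of elliptic curves}, second
edition, Graduate Texts in Mathematics 106, Springer, 2009.

\bibitem{Thorne}
Thorne, J.\ A., \textit{Automorphy of some residually dihedral Galois
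representations}, Math.\ Ann.\ 364 (2016), 589--648.

\bibitem{Yoshikawa}
Yoshikawa, S., \textit{Modularity of elliptic curves over abelian totally
real fields unramified at $3$, $5$, and $7$}, J.\ Th\'eor.\ Nombres
Bordeaux 30 (2018), 729--741.

\end{thebibliography}

\end{document}
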